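\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The non-free locus of a Fano manifold]{The Non-Free Locus of a Fano Manifold\\ and Odd Symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

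\begin{abstract}
Using the theorem of Jiang and Li on convex varieties, we show that a Fano $n$-fold is rational homogeneous as soon as its non-free rational curves lie in a closed subset of dimension less than $n/2$. The bound is optimal for every $n\ge2$. Under a transversality hypothesis, we characterize the odd symplectic Grassmannians of lines as the extremal examples of Picard number one.
\end{abstract}

\maketitle

\section{Introduction}

There are two kinds of theorems that recognize a rational homogeneous manifold from its rational curves. Those of the first kind prescribe the variety of minimal rational tangents (VMRT) at a general point. They are due to Mok and Hong--Hwang for long roots \cite{Mok,HH}, and to Hwang--Li for symplectic and odd symplectic Grassmannians \cite{HL}. In all of them the model is fixed in advance.

Theorems of the second kind impose a condition at every point. Occhetta, Sol\'a Conde and Wi\'sniewski treated families whose evaluation fibers are all homogeneous \cite{OSWi}, and Occhetta, Sol\'a Conde and Watanabe treated symplectic Grassmannians \cite{OSWa}. Their motivation was the Campana--Peternell conjecture \cite{CP}, which is proved in a recent preprint of Jiang and Li \cite{JL}. In that work no model is prescribed, but no curve under consideration is allowed to be non-free.

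In this paper we determine how far the words ``at every point'' can be relaxed when no model is prescribed. The answer is that any closed subset of dimension less than $n/2$ may be ignored, and that this threshold cannot be raised in any dimension (Theorem \ref{thm:gap}). The reason is a gap phenomenon: if a Fano $n$-fold has one non-free rational curve, then such curves sweep out a subvariety of dimension at least $n/2$.

We then look at the threshold itself, for manifolds of Picard number one covered by lines. Assuming that the evaluation morphism ramifies transversally, we show that the codimension of the non-free locus satisfies a parity rule and two inequalities (Theorem \ref{thm:numerics}). Under the same assumption, the first non-homogeneous examples in dimension $n\ge 6$ appear when this locus has dimension $(n+1)/2$, and they are the odd symplectic Grassmannians of lines (Theorem \ref{thm:odd}).

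The limits of the paper should be stated plainly. The homogeneity assertions rest on \cite{JL}. What we add there is Proposition \ref{prop:gap}, whose proof is short and combines two standard tools, the codimension bound for determinantal loci and Mori's bend-and-break. Theorems \ref{thm:numerics} and \ref{thm:odd} do not depend on \cite{JL}, but we have not been able to remove their transversality hypothesis. Their proofs borrow from the theory of generating families of Legendrian submanifolds \cite{AGV}, and from Ein's treatment of Landman's parity theorem for dual varieties \cite{Ein}.

Section \ref{sec:prelim} fixes notation and states the results. Section \ref{sec:deform} proves the gap. Section \ref{sec:ram} describes the singular fibers of the evaluation morphism. In Section \ref{sec:linear} we use those fibers to cover the manifold by large linear spaces, and conclude.

\section{Preliminaries}\label{sec:prelim}

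\subsection{Families of rational curves}

We work over $\C$. Throughout, $X$ is a smooth projective variety of dimension $n\ge2$, and $\P(V)$ is the space of lines in a vector space $V$. Our reference for rational curves is \cite{Ko}.

A nonconstant map $f:\P^1\to X$ is {\it free} if $f^*T_X$ is globally generated, that is, if $H^1(f^*T_X(-1))=0$. A {\it family} $\cM$ is an irreducible component of the normalized space of rational curves on $X$. We write $p:\cU\to\cM$ for its universal curve, $q:\cU\to X$ for the evaluation, and $\cM_x$ for the scheme-theoretic fiber $q^{-1}(x)$. The family is {\it unsplit} if it is proper, and {\it dominating} if $q$ is dominant.

For an unsplit family $\cM$, its {\it non-free locus} $S(\cM)\subset X$ is the union of its non-free members. It is closed, and $q$ is smooth over its complement. Thus a dominating unsplit family with $S(\cM)=\emptyset$ is {\it beautiful} in the sense of \cite{OSWa}.

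We will use the following three results.

\begin{theorem}[{\cite[Theorems 37.1 and 35.2]{JL}}]\label{thm:JL}
The manifold $X$ is rational homogeneous in each of the following cases:
\begin{enumerate}
\item $X$ is rationally connected and every rational curve on $X$ is free;
\item $X$ has Picard number one and carries a dominating unsplit family all of whose members are free.
\end{enumerate}
\end{theorem}

\begin{theorem}[{a consequence of \cite[Theorem 1.1]{Ar}}]\label{thm:Ar}
If $X$ has Picard number one and carries a dominating unsplit family whose VMRT at a general point is a linear subspace, then $X\cong\P^n$.
\end{theorem}

\begin{theorem}[\cite{NO}]\label{thm:NO}
Let $X\subset\P^N$ have Picard number one and dimension $2s+1\ge5$. If $X$ contains a linear space $\P^s$ with nef normal bundle, then $X$ is a projective space, a quadric, or a hyperplane section of the Grassmannian of lines in $\P^{s+2}$.
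\end{theorem}

\subsection{Statement of the main theorems}

\begin{theorem}\label{thm:gap}
The manifold $X$ is rational homogeneous in each of the following cases:
\begin{enumerate}
\item $X$ is Fano, and all its non-free rational curves are contained in a closed subset of dimension less than $n/2$;
\item $X$ has Picard number one and carries a dominating unsplit family $\cM$ with $\dim S(\cM)<n/2$.
\end{enumerate}
Moreover, for every $n\ge2$ there is a non-homogeneous Fano $n$-fold whose non-free rational curves are contained in a closed subset of dimension $\lceil n/2\rceil$.
\end{theorem}

A rational curve passing through a point at which some $S^kT_X$, $k\ge1$, is generated by global sections is free. So we obtain:

\begin{corollary}
Let $X$ be a Fano manifold, and $Z\subset X$ a closed subset with $\dim Z<n/2$. If some positive symmetric power of $T_X$ is globally generated outside $Z$, for instance if a connected algebraic group acts on $X$ and is transitive on $X\setminus Z$, then $X$ is rational homogeneous.
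\end{corollary}

For the other two theorems we use the following setting.
\begin{itemize}
\item[$(\ast)$] $X\subset\P^N$ has Picard number one, and $\cM$ is a dominating family of lines of anticanonical degree $\iota$. The locus $S=S(\cM)$ is nonempty, of codimension at least two. We fix an irreducible component $B$ of $S$, and set $d=\dim B$ and $c=n-d$.
\end{itemize}

Let $\ell$ be a line of $\cM$, with normal bundle $N_\ell$ in $X$, and assume that $H^1(N_\ell)=0$. Then $\cM$ coincides near $[\ell]$ with the Hilbert scheme of lines, which is smooth there. At a point $(\ell,y)\in\cU$ we have
\begin{equation}\label{eq:dq}
\ker dq=H^0(N_\ell(-y)),\qquad \coker dq=H^1(N_\ell(-y)).
\end{equation}
On the open set of $\cU$ formed by these points, let $\Sigma$ be the ramification scheme of $q$, defined by the maximal minors of $dq$. Since $\dim\cU=n+\iota-2$, its expected dimension is $n-1$.

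\begin{definition}
The family $\cM$ is {\it ordinary along $B$} if the following hold for a general point $y\in B$ and every non-free line $\ell$ of $\cM$ through $y$:
\begin{enumerate}
\item $N_\ell$ has exactly one negative summand, and this summand is $\cO(-1)$;
\item $\Sigma$ is smooth of dimension $n-1$ at $(\ell,y)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:numerics}
In the setting $(\ast)$, assume that $\cM$ is ordinary along $B$. Then the non-free lines of $\cM$ through a general point of $B$ are parametrized by a disjoint union of copies of $\P^{c-1}$, and
$$c\le\iota,\qquad c\equiv\iota \pmod 2,\qquad \iota+3c\le 2n.$$
\end{theorem}

Let $\omega$ be a skew-symmetric form of rank $2m$ on $\C^{2m+1}$, $m\ge2$. The {\it odd symplectic Grassmannian} $\IG(2,2m+1)$ is the variety of its isotropic two-dimensional subspaces \cite{Mi}. It is a smooth hyperplane section of the Grassmannian, of dimension $4m-3$ and index $2m$.

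\begin{theorem}\label{thm:odd}
In the setting $(\ast)$, assume that $n\ge6$, that $\dim S\le(n+1)/2$, and that $\cM$ is ordinary along $B$. Then $X\cong\IG(2,2m+1)$ for some $m$.

Conversely, the family of lines on $\IG(2,2m+1)$ has non-free locus $\P^{(n+1)/2}$, and is ordinary along it.
\end{theorem}

\section{Deformations of non-free curves}\label{sec:deform}

\subsection{The gap}

The point of the following estimate is that it does not depend on the degree of the curve.

\begin{lemma}\label{lem:dim}
Let $f:\P^1\to X$ be a non-free map of anticanonical degree $e\ge1$, and let $H$ be an irreducible component of $\Hom(\P^1,X)$ containing $f$. Then every irreducible component through $f$ of the locus of non-free maps in $H$ has dimension at least $n+1$.
\end{lemma}

\begin{proof}
We have $\dim H\ge n+e$ by \cite[II.1.2]{Ko}. On an affine neighbourhood of $f$ in $H$ there is a map of vector bundles $a:A^0\to A^1$ that computes the cohomology of the bundles $g^*T_X(-1)$, $g\in H$, compatibly with base change. By Riemann--Roch, $\rk A^0-\rk A^1=e$. The map $g$ is non-free exactly when $a$ is not surjective at $g$.

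The differential of the universal map gives a homomorphism
$$H^0(T_{\P^1}(-1))\otimes\cO\cong\cO^{\oplus2}\longrightarrow\ker a\subset A^0.$$
It is injective on every fiber, because the maps $g$ are nonconstant. Hence $a$ induces a map of vector bundles $A^0/\cO^{\oplus2}\to A^1$ with the same cokernel, and the ranks of these bundles differ by $e-2$.

If $e=1$, this map is nowhere surjective. If $e\ge2$, every component of the locus where it is not surjective has codimension at most $e-1$, by \cite{EN}. In both cases the dimension is at least $n+e-(e-1)=n+1$.
\end{proof}

\begin{proposition}\label{prop:gap}
The following hold.
\begin{enumerate}
\item If a Fano manifold $X$ contains a non-free rational curve, then some irreducible set of non-free maps sweeps out a locus of dimension at least $n/2$.
\item If $\cM$ is an unsplit family of positive anticanonical degree on $X$, then every irreducible component of $S(\cM)$ has dimension at least $n/2$.
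\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), choose a non-free map $f$ of least anticanonical degree. It is birational onto its image, since a cover of a free map is free. Let $H$ be any component of $\Hom(\P^1,X)$ containing it. In case (2), let $f$ parametrize a non-free member of $\cM$ through a general point of the given component of $S(\cM)$, and let $H$ be the component corresponding to $\cM$.

Lemma \ref{lem:dim} gives an irreducible set $V\subset H$ of birational non-free maps, containing $f$ and invariant under $\mathrm{PGL}_2$, with $\dim V\ge n+1$. Let $Z$ be the closure of the locus that it sweeps out. It is enough to show that $2\dim Z\ge n$.

Suppose not. Then the general nonempty fiber of the map
$$V\longrightarrow Z\times Z,\qquad g\longmapsto(g(0),g(\infty)),$$
has dimension at least two, and lies over a pair of distinct points. A fixed curve has only a one-dimensional set of birational parametrizations with prescribed values at $0$ and $\infty$, so the image curves move. By bend-and-break \cite[Section II.5]{Ko}, they degenerate to a reducible or non-reduced cycle. In case (2) this contradicts the properness of $\cM$.

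In case (1) we obtain a one-parameter family of stable maps whose general member belongs to $V$, and whose special member $g_0:C_0\to X$ has non-integral image cycle. As $-K_X$ is ample, each component of that cycle has smaller degree than $f$, and is therefore free. So $g_0^*T_X$ is globally generated on every component of the tree $C_0$. Induction on the number of components gives $H^1(C_0,g_0^*T_X(-z))=0$ for any smooth point $z\in C_0$. After a base change, $z$ extends to a section of the family. By semicontinuity the general member is then free, a contradiction.
\end{proof}

\subsection{Homogeneity and optimality}

\begin{example}\label{ex:sharp}
For $m\ge1$, let $X_m\subset\P^m\times\P^{m+1}$ be the divisor
$$x_0y_0+\dots+x_my_m=0.$$
It is a Fano manifold of dimension $2m$. Its fiber $Z_m$ over $(0:\dots:0:1)\in\P^{m+1}$ is $\P^m$, and the other fibers of this projection are $\P^{m-1}$. A contraction of a homogeneous manifold is equivariant, hence equidimensional, so $X_m$ is not homogeneous.

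The group generated by $\mathrm{GL}_{m+1}$ and the substitutions $y_{m+1}\mapsto y_{m+1}+\sum_{i\le m}\lambda_iy_i$ is transitive on $X_m\setminus Z_m$. Hence all non-free curves lie in $Z_m$. In the same way $X_m\times\P^1$ is not homogeneous, and its non-free curves lie in $Z_m\times\P^1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
In case (1), Proposition \ref{prop:gap} shows that all rational curves on $X$ are free, and Fano manifolds are rationally connected. In case (2), the family has anticanonical degree at least two because it is dominating, and the same proposition gives $S(\cM)=\emptyset$. In both cases Theorem \ref{thm:JL} applies. The last assertion is Example \ref{ex:sharp}.
\end{proof}

\section{The ramification of the evaluation morphism}\label{sec:ram}

\subsection{Setup}

In this section and in Subsection \ref{ssec:direct} we are in the setting $(\ast)$, with $\cM$ ordinary along $B$. We fix a general point $y\in B$. In particular $y$ is a smooth point of $B$, and lies on no other component of $S$. We set
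$$\rho=\iota-c.$$

All lines of $\cM$ through $y$ satisfy $H^1(N_\ell)=0$. Therefore $\cU$ is smooth along $\cM_y$, and $\cM_y$ is open and closed in the scheme of lines of $X$ through $y$. We regard it as a closed subscheme of $\P(T_{X,y})$. The non-free lines through $y$ are contained in $B$, so $\Sigma_y:=\Sigma\cap\cM_y$ is supported in $\P(T_{B,y})$.

\begin{lemma}\label{lem:connected}
The fibers of $q$ are connected.
\end{lemma}

\begin{proof}
The finite part of the Stein factorization of $q$ has normal irreducible source and is \'etale over $X\setminus S$. Since $\codim S\ge2$, it is \'etale everywhere by purity of the branch locus. The manifold $X$ is Fano, hence simply connected, so this finite map is an isomorphism.
\end{proof}

\subsection{The singular fibers}

By (\ref{eq:dq}), the differential $dq$ has corank one along $\Sigma$ near $\cM_y$. Sending a point to the annihilator of the image of $dq$ defines a morphism $\gamma$ from this part of $\Sigma$ to $\P(T_X^\vee)$.

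\begin{lemma}\label{lem:morse}
Let $\Lambda$ be a connected component of $\Sigma_y$.
\begin{enumerate}
\item The map $\gamma$ is an isomorphism from $\Lambda$ onto $\P(N^\vee_{B/X,y})\cong\P^{c-1}$.
\item We have $\rho\ge0$. Near each point of $\Lambda$, the fiber $\cM_y$ is analytically isomorphic to $\{z_1^2+\dots+z_\rho^2=0\}\subset\C^{\iota-1}$, with $\Lambda=\{z_1=\dots=z_\rho=0\}$.
\item The bundle $\cN=(\ker dq)_{|\Lambda}/T_\Lambda$ has rank $\rho$, and carries a nondegenerate quadratic form with values in $\cO_{\P^{c-1}}(1)$. In particular $\rho$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
In suitable local coordinates, centered at a point of $\Lambda$ and at $y$, we have
\begin{equation}\label{eq:local}
q(s,z)=(s,F(s,z)),\qquad s\in\C^{n-1},\quad z\in\C^{\iota-1}.
\end{equation}
The scheme $\Sigma$ is defined by the $\iota-1$ equations $F_z=0$. It is smooth of dimension $n-1$, so the matrix $(F_{zs},F_{zz})$ has rank $\iota-1$. In an affine chart, $\gamma=(s,F,F_s)$. A tangent vector $(\dot s,\dot z)$ to $\Sigma$ that is killed by $d\gamma$ satisfies
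$$\dot s=0,\qquad F_{zz}\dot z=0,\qquad F_{sz}\dot z=0,$$
and hence is zero. Thus $\gamma$ is an immersion.

By generic smoothness, $\Sigma\to B$ is smooth over $y$. So $\Sigma_y$ is smooth of dimension $c-1$, and the image of $dq$ contains $T_{B,y}$ at each of its points. Consequently $\gamma$ restricts to a proper \'etale map $\Sigma_y\to\P(N^\vee_{B/X,y})$. Projective space is simply connected, which gives (1).

The critical scheme of the function $F(0,z)$ is $\Sigma\cap\{s=0\}$. Near the chosen point $\Sigma$ maps into $B$, and $s$ restricts to an embedding of $B$ near $y$, because $T_{B,y}$ lies in the image of $dq$. So this critical scheme is $\Sigma_y$. It is smooth of codimension $(\iota-1)-(c-1)=\rho$, and $F(0,z)$ vanishes on it. The holomorphic Morse--Bott lemma gives (2).

The Hessian $F_{zz}$ is intrinsically a quadratic form on $\ker dq$ with values in $\coker dq$, and its kernel is $T_\Lambda$. Under the isomorphism (1), $\coker dq$ is the dual of the tautological line bundle. We get $\cN\cong\cN^\vee(1)$, and therefore $2\deg\cN=\rho$.
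\end{proof}

\subsection{Restriction to a non-free line}

\begin{lemma}\label{lem:bound}
We have $\rho\le2(d-c)$.
\end{lemma}

\begin{proof}
A component $\Sigma'$ of $\Sigma$ that dominates $B$ is a union of fibers of $p$. Write $\Sigma'=p^{-1}(R)$, where $\dim R=n-2$. Let $[\ell]\in R$ be general, and let $W\subset H^0(N_\ell)$ be the tangent space of $R$ at $[\ell]$. Evaluation of sections gives an exact sequence on $\ell$
$$0\to\cK\longrightarrow W\otimes\cO_\ell\longrightarrow\cT\to0,\qquad \cT\subset N_\ell,$$
in which $\rk\cT=d-1$ and $\rk\cK=c-1$.

Let $\cT'$ be the saturation of $\cT$ in $N_\ell$, and put $\cC=(N_\ell/\cT')^\vee$. This is a subbundle of $T^\vee_{X|\ell}$ of rank $c$, which agrees with the conormal bundle of $B$ at a general point of $\ell$. Along $\ell$, the map $\gamma$ corresponds to the unique subbundle $\cO(1)\subset N_\ell^\vee$. That subbundle is contained in $\cC$, because $\cT$ is globally generated.

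The sheaf $\cK$ is also the kernel of $dq:T_{\Sigma'|\ell}\to T_{X|\ell}$. So $d\gamma$ sends it to the relative tangent bundle of $\P(T_X^\vee)\to X$, whose restriction to $\ell$ is $(T^\vee_{X|\ell}/\cO(1))(-1)$. By Lemma \ref{lem:morse}(1), applied at a general point of $\ell$, we obtain a generically bijective homomorphism
$$\cK\longrightarrow(\cC/\cO(1))(-1).$$
Since $\deg N_\ell=\iota-2$, comparing degrees gives
$$-\deg\cT=\deg\cK\le\deg\cC-c=\deg\cT'-(\iota-2)-c.$$
Both $\cT$ and $\cT'$ are subsheaves of rank $d-1$ of $N_{\ell/\P^N}=\cO(1)^{\oplus(N-1)}$, so their degrees are at most $d-1$. Hence $\iota+c\le2d$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numerics}]
Lemma \ref{lem:morse} gives the description of $\Sigma_y$ and shows that $\iota-c$ is nonnegative and even. Since $d=n-c$, Lemma \ref{lem:bound} reads $\iota+3c\le2n$.
\end{proof}

\section{Construction of linear spaces and conclusion}\label{sec:linear}

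\subsection{The direct implication}\label{ssec:direct}

Assume the hypotheses of Theorem \ref{thm:odd}. Then $c\ge3$ and $d\le c+1$, so $\rho\in\{0,2\}$ by Lemmas \ref{lem:morse} and \ref{lem:bound}.

Fix a component $\Lambda\cong\P^{c-1}$ of $\Sigma_y$. It is a smooth subvariety of codimension at most one in $\P(T_{B,y})$. A smooth hypersurface of dimension at least two that is isomorphic to a projective space is a hyperplane. Hence $\Lambda$ is a linear subspace of $\P(T_{X,y})$.

\begin{lemma}\label{lem:rho}
We have $\rho=2$. Consequently $n=2c+1$ and $\iota=c+2$.
\end{lemma}

\begin{proof}
Suppose that $\rho=0$. By Lemma \ref{lem:morse}(2), $\Lambda$ is open and closed in $\cM_y$, so $\cM_y=\Lambda$ by Lemma \ref{lem:connected}. In the coordinates (\ref{eq:local}), the function $F(0,z)$ is identically zero.

Take a small disc $t\mapsto(s(t),w(t))$ in $X$, centered at $y$, whose tangent vector $v$ does not lie in $T_{B,y}$. It meets $S$ only at $y$. Its preimage in $\cU$ has the local equation
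$$F(s(t),z)-w(t)=t\,G(t,z)=0,\qquad G(0,z)=F_s(0,z)\,s'(0)-w'(0).$$
The equation $G(0,z)=0$ says that the covector $\gamma(0,z)$ vanishes on $v$. By Lemma \ref{lem:morse}(1) it defines a reduced hyperplane in $\Lambda$. This hyperplane is therefore the flat limit of the fibers of $q$ over the punctured disc.

It follows that $\cM_x\subset\P(T_{X,x})$ has degree one for some, and hence for every, point $x\notin S$. Theorem \ref{thm:Ar} gives $X\cong\P^n$, contradicting $S\neq\emptyset$. So $\rho=2$, and Lemma \ref{lem:bound} forces $d=c+1$.
\end{proof}

\begin{lemma}\label{lem:cover}
The manifold $X$ is covered by an irreducible family of linear spaces $\P^c$, and this family has dimension at least $c+2$.
\end{lemma}

\begin{proof}
Since $\rho=2$, the fiber $\cM_y$ has two smooth local branches crossing along $\Lambda$. The preimage of $\Lambda$ in the normalization of $\cM_y$ is an \'etale double cover of $\Lambda$. It is thus the disjoint union of two divisors $\Lambda_1,\Lambda_2\cong\P^{c-1}$.

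Their normal bundles $\cO(a_1)$ and $\cO(a_2)$ are the two isotropic line subbundles of $\cN$, so $a_1+a_2=1$. Both are subbundles of $N_{\Lambda/\P(T_{X,y})}$, which is a sum of copies of $\cO(1)$, so $a_1,a_2\le1$. We may therefore assume that $a_1=0$.

As $H^1(\Lambda_1,\cO)=0$, the divisor $\Lambda_1$ moves in a one-parameter family of pairwise disjoint divisors. A nearby member maps onto a linear space $\Lambda'\cong\P^{c-1}$ contained in $\cM_y\setminus\Sigma_y$, with trivial normal bundle in $\cM_y$. The morphism $q$ is smooth along $\Lambda'$. Hence $N_{\Lambda'/\cU}$ is an extension of trivial bundles, and so it is trivial, of rank $n+1$.

The small deformations of $\Lambda'$ in $\cU$ thus form an $(n+1)$-dimensional family that fills a neighbourhood of $\Lambda'$. Each of them is mapped by $q$ into a Stein neighbourhood of $y$. It therefore lies in a fiber $\cM_x$, where it is again a linear space. The lines that it parametrizes sweep out a linear space $\P^c\subset X$ through $x$.

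We have found an $(n+1)$-dimensional family of pairs $(x,P)$, with $x\in P\cong\P^c$, that dominates $X$. Forgetting $x$ leaves a family of dimension at least $n+1-c=c+2$.
\end{proof}

\begin{lemma}\label{lem:nef}
A general member $P$ of this family has globally generated normal bundle.
\end{lemma}

\begin{proof}
The bundle $N_{P/X}$ has rank $c+1$ and degree $\iota-(c+1)=1$. By Lemma \ref{lem:cover} it has $c+2$ linearly independent sections that generate it at a general point. Let $\cG$ be the subsheaf that they generate.

The kernel of $\cO^{\oplus(c+2)}\to\cG$ is reflexive of rank one, so it equals $\cO(-a)$. Here $a\ge1$, because the sections are independent. On the other hand $a=\deg\cG\le1$. Hence $a=1$, and $\cG\to N_{P/X}$ is an isomorphism in codimension one, so that $N_{P/X}=\cG^{\vee\vee}$.

Let $j$ be the dimension of the span of the linear forms defining $\cO(-1)\to\cO^{\oplus(c+2)}$. Since $\cG$ is torsion-free, $j\ge2$.
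\begin{itemize}
\item If $j=2$, then $\cG=\cI_Z(1)\oplus\cO^{\oplus c}$, with $Z$ linear of codimension two. Thus $N_{P/X}=\cO(1)\oplus\cO^{\oplus c}$.
\item If $j\ge3$, then $\cG$ has homological dimension at most one and is locally free outside a subset of codimension at least three. Thus it is reflexive, and $N_{P/X}=\cG$.
\end{itemize}
In both cases $N_{P/X}$ is globally generated.
\end{proof}

Theorem \ref{thm:NO} now applies with $s=c$. Since $S\ne\emptyset$, the manifold $X$ is not homogeneous. It is therefore a smooth hyperplane section of the Grassmannian of two-dimensional subspaces of $\C^{c+3}$. Such a section is defined by a skew-symmetric form of maximal rank. If $c+3$ were even, $X$ would be a symplectic Grassmannian, which is homogeneous. So $c+3$ is odd, and $X\cong\IG(2,c+3)$. This proves the first part of Theorem \ref{thm:odd}.

\subsection{The converse}

Let $X=\IG(2,2m+1)$, and let $E\subset V=\C^{2m+1}$ be the kernel of $\omega$. The Hilbert scheme $\cM$ of lines on $X$ consists of the flags $V_1\subset V_3\subset V$ with $\omega(V_1,V_3)=0$, where $\dim V_i=i$.

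Locally these are two equations, and their differentials are independent: one varies $V_3$ if $V_1\ne E$, and $V_1$ if $V_1=E$. So $\cM$ is smooth of dimension $6m-6=n+\iota-3$, and $H^1(N_\ell)=0$ for every line $\ell$. The locus $V_1\neq E$ is irreducible and the locus $V_1=E$ has smaller dimension, so $\cM$ is irreducible.

Denote the points of $X$ by $V_2$. The universal family $\cU$ is the divisor in the relative product $\P(V_2)\times_X\P(V/V_2)$ cut out by the pairing that $\omega$ induces. In particular $dq$ has corank at most one. By (\ref{eq:dq}), the normal bundle of a non-free line has exactly one negative summand, equal to $\cO(-1)$.

Differentiating the pairing along the two factors, we see that $\Sigma$ is defined by
$$\omega(V_1,V)=0,\qquad\omega(V_2,V_3)=0.$$
These equations say that $V_1=E$ and that $V_3/E$ is isotropic. Hence $\Sigma$ is the variety of pairs formed by a point of $\P(V/E)$ and an isotropic line through it. It is smooth, of dimension $4m-4=n-1$. Its image in $X$ is
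$$S=\{V_2\supset E\}\cong\P^{2m-1},\qquad 2m-1=\frac{n+1}{2}.$$
This completes the proof of Theorem \ref{thm:odd}. It also shows that the bound in Theorem \ref{thm:gap}(2) is optimal whenever $n\equiv1\pmod4$. \qed

\end{document}
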